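\documentclass[12pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Res}{Res}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{A direct classification of the irreducible modules for lattice vertex algebras in prime characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Mu and Zhao on modular lattice vertex algebras of type ADE. The classification argument applies to every positive definite even lattice $L$ and every field $\BF$ of characteristic $p>0$. From the Jacobi identity we deduce that the degree-zero subspace of an $\BN$-graded $V_{L,\BF}$-module is graded by the dual lattice $L^*$. It follows that the irreducible $\BN$-graded modules are indexed by $L^*/L$. Those of the simple quotient of $V_{L,\BF}$ correspond to the cosets of order prime to $p$. Neither Zhu algebras nor restricted Lie algebras are used.
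\end{abstract}

\section{Introduction}

Lattice vertex algebras have an especially simple representation theory over $\BC$. For a positive definite even lattice $L$, Dong \cite{D} showed that the irreducible $V_L$-modules correspond to the cosets of $L$ in its dual $L^*$. His proof rests on the Heisenberg Lie algebra, whose modules behave quite differently in prime characteristic.

Let $\BF$ be a field of characteristic $p>0$, and let $G_L$ be the Gram matrix of $L$. The integral forms of \cite{B,DG,Mc} give a vertex algebra $V_{L,\BF}$ and modules $V_{\beta+L,\BF}$ for $\beta\in L^*$. When $p\nmid\det G_L$, the algebra is simple \cite{M} and these modules are irreducible \cite{ZM}.

Mu and Zhao \cite{MZ} treated root lattices of type ADE, with $\BF$ algebraically closed and $p>2$. Let $\fg$ be the corresponding Lie algebra. For $p\nmid\det G_L$, they proved that
\begin{equation}\label{eq:iso-1}
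V_{L,\BF}\cong L_{\hat\fg}(1,0)
\end{equation}
and that the $V_{\beta+L,\BF}$ are the only irreducible $\BN$-graded modules \cite[Theorems 3.1, 3.6]{MZ}. For type $A_n$ with $n+1=ap^r$, $r\ge1$ and $p\nmid a$, they computed the radical of the invariant form and obtained
\begin{equation}\label{eq:iso-2}
V_{L,\BF}/\Rad(\cdot,\cdot)\cong L_{\widehat{\mathfrak{psl}}(n+1,\BF)}(1,0).
\end{equation}
When $r=1$, they showed that this quotient has exactly $a$ irreducible $\BN$-graded modules \cite[Theorems 4.9, 4.15, 4.16]{MZ}. Their classification passes through these isomorphisms, the Zhu algebras computed in \cite{JLM}, Curtis's theorem on restricted representations, and a count of highest weights in each type, which is then compared with \cite{ZM}. Independently, Griess and Lam \cite{GL} computed the radical for every $L$. Both computations of the radical use dual bases of Schur functions.

Here we work directly with the operators $Y(e^\alpha,x)$ on an arbitrary $\BN$-graded module. Up to sign, the degree-preserving part of
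\[
(x-y)^{\la\alpha,\alpha\ra}Y(e^\alpha,x)Y(e^{-\alpha},y)
\]
acts on each vector of degree zero as a Laurent polynomial $t_\alpha(x/y)$. A count of degrees gives $t_\alpha(x/y)t_\alpha(y/z)=t_\alpha(x/z)$. The coefficients of $t_\alpha$ are therefore orthogonal idempotents, and they grade the degree-zero subspace by $L^*$ (see Proposition \ref{prop:top}). A single weight determines a matrix coefficient of the module, and hence the module itself when it is irreducible. This classifies the irreducible $\BN$-graded modules for all $L$ and $p$ (see Theorem \ref{th:class}).

We then find the radical from the algebraic independence of the elementary symmetric polynomials (see Proposition \ref{prop:K}) and decide which modules it annihilates (see Theorem \ref{th:quot}). All the results of \cite{MZ} quoted above follow, without the restriction $r=1$ (see Theorem \ref{th:ADE}). Apart from the constructions of the algebras and modules, we use only the formal calculus of vertex algebras. No result of \cite{M,ZM,MZ,GL} is assumed.

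Several ingredients have earlier sources. The relations behind Lemma \ref{lem:N} were used in characteristic zero by Roitman \cite{R} and by Li and Wang \cite{LW} to characterize lattice vertex algebras. Proposition \ref{prop:top} is in the spirit of the description of their modules by Heisenberg groups in \cite[\S3.10]{BD}, and its last step is the usual proof that a representation of a torus is a grading. The statement of Proposition \ref{prop:K}, including the choice of basis and the easy inclusion, is due to \cite{GL}, and to \cite{MZ} in type $A_n$. Once simplicity is known, we obtain \eqref{eq:iso-1} and \eqref{eq:iso-2} by the standard argument, as in \cite[\S5.6]{K} and \cite{MZ}.

Section \ref{sec:2} fixes the construction and introduces normal-ordered products on arbitrary modules. Section \ref{sec:3} contains the classification. Section \ref{sec:4} deals with the simple quotient and with root lattices.

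Throughout, $\BN$ and $\BZ_+$ are the sets of nonnegative and positive integers, and $\BF$ is any field of characteristic $p>0$. A power $(x\pm y)^m$ is expanded in nonnegative powers of the second variable.

\section{Lattice vertex algebras and normal-ordered products}\label{sec:2}

This section recalls the vertex operators of $V_{L,\BF}$ and derives the relations that they satisfy on every module.

\subsection{The algebra $V_{L,\BF}$ and the modules $V_{\beta+L,\BF}$}

Let $L$ be a positive definite even lattice of rank $n$. In the notation of \cite{LL}, over $\BC$, put
\begin{align*}
S_\alpha(x)&=E^-(-\alpha,x)=\exp\Big(\sum_{m>0}\frac{\alpha(-m)}{m}x^m\Big)=\sum_{m\in\BN}s_{\alpha,m}x^m,\\
R_\alpha(x)&=E^+(-\alpha,x)=\exp\Big(-\sum_{m>0}\frac{\alpha(m)}{m}x^{-m}\Big)=\sum_{m\in\BN}r_{\alpha,m}x^{-m}
\end{align*}
for $\alpha\in L$. Let $M(1)_\BZ$ be the ring generated by all $s_{\alpha,m}$, and set $M=M(1)_\BZ\otimes\BF$. Since $S_{\alpha+\beta}=S_\alpha S_\beta$, for any basis $\gamma_1,\dots,\gamma_n$ of $L$ the algebra $M$ is the polynomial ring in the $s_{\gamma_i,m}$ with $m\in\BZ_+$. The operator $R_\alpha(x)$ gives the algebra homomorphism $M\to M[x^{-1}]$ determined by
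\begin{equation}\label{eq:R}
S_\gamma(y)\mapsto(1-y/x)^{\la\alpha,\gamma\ra}S_\gamma(y)\qquad(\gamma\in L).
\end{equation}

Fix a bimultiplicative map $\epsilon:L\times L\to\{\pm1\}$ with $\epsilon(\alpha,\beta)\epsilon(\beta,\alpha)=(-1)^{\la\alpha,\beta\ra}$. Choose a representative $\lambda_0$ of each coset $C\in L^*/L$, taking $0$ for $L$, and put $\epsilon(\alpha,\lambda_0+\beta)=\epsilon(\alpha,\beta)$. Writing $e^\lambda$ for $\iota(e_\lambda)$, set
\[
V_{C,\BF}=\bigoplus_{\lambda\in C}Me^\lambda,\qquad V=V_{L,\BF},\qquad \1=e^0.
\]
The corresponding $\BZ$-modules are integral forms of the complex lattice vertex algebra and of its modules (see \cite[Theorem 3.3]{DG} and \cite[Theorem 4.3]{Mc}). Thus $V$ is a vertex algebra and $V_{C,\BF}$ is a $V$-module, with
\begin{equation}\label{eq:Y}
Y(e^\alpha,x)\,ue^\lambda=\epsilon(\alpha,\lambda)\,x^{\la\alpha,\lambda\ra}S_\alpha(x)\big(R_\alpha(x)u\big)e^{\alpha+\lambda}\qquad(u\in M).
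\end{equation}
More generally, if $\alpha_1,\dots,\alpha_k\in L$ have sum $\sigma$, then
\begin{multline}\label{eq:Ygen}
Y\Big(\prod_jS_{\alpha_j}(z_j)\,e^\sigma,x\Big)ue^\lambda\\
=\epsilon(\sigma,\lambda)\Big(\prod_j(x+z_j)^{\la\alpha_j,\lambda\ra}S_{\alpha_j}(x+z_j)\Big)\Big(\prod_jR_{\alpha_j}(x+z_j)\,u\Big)e^{\sigma+\lambda}.
\end{multline}
This is the definition of $Y$ in generating-series form. Indeed, over $\BC$ that definition replaces $\alpha(-m)$ by $\partial_x^{m-1}\alpha(x)/(m-1)!$ inside a normal-ordered product, so by Taylor's formula it replaces $\log S_\alpha(z)$ by $\int_x^{x+z}\alpha(t)\,dt$.

An \emph{$\BN$-graded module} is a module $W=\bigoplus_{l\in\BN}W_{(l)}$ on which $v_m$ has degree $\deg v-m-1$ for homogeneous $v\in V$. Here $V$ and the $V_{C,\BF}$ are graded by
\[
\deg s_{\alpha,m}=m,\qquad \deg e^\lambda=\tfrac12\la\lambda,\lambda\ra-\min_{\mu\in C}\tfrac12\la\mu,\mu\ra.
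\]
We shift the grading of a nonzero module so that $W_{(0)}\ne0$. It is \emph{irreducible} if its only graded submodules are $0$ and $W$. By Theorem \ref{th:class}, it then has no other submodules at all.

\subsection{Normal-ordered products on an arbitrary module}

A \emph{divisor} is a finite formal sum $D=\alpha_1[x_1]+\dots+\alpha_k[x_k]$ of variables with coefficients in $L$. Divisors form an abelian group, with $\alpha[x]+\beta[x]=(\alpha+\beta)[x]$. Put
\[
|D|=\sum_j\alpha_j,\qquad \chi_\lambda(D)=\prod_jx_j^{\la\alpha_j,\lambda\ra}\quad(\lambda\in L^*),
\]
and call $D$ \emph{neutral} if $|D|=0$.

Let $W$ be any $V$-module. For distinct variables $x_1,\dots,x_k$, define $N(D)$ by
\begin{equation}\label{eq:N}
Y(e^{\alpha_1},x_1)\cdots Y(e^{\alpha_k},x_k)w=\prod_{i<j}\epsilon(\alpha_i,\alpha_j)(x_i-x_j)^{\la\alpha_i,\alpha_j\ra}\cdot N(D)w\qquad(w\in W).
\end{equation}
This makes sense because the left side lies in $W((x_1))\cdots((x_k))$, which is a vector space over the field $\BF((x_1))\cdots((x_k))$.

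\begin{lemma}\label{lem:N}
The series $N(D)w$ lies in $W[[x_1,\dots,x_k]][x_1^{-1},\dots,x_k^{-1}]$ and depends only on $w$ and the divisor $D$. Setting two variables equal in $N(D)w$ has the same effect as setting them equal in $D$. Moreover, $N(0)=1$.
\end{lemma}

\begin{proof}
First let $D=\alpha[x]+\beta[y]$, and put $l=-\la\alpha,\beta\ra$. By \eqref{eq:Y}, $(e^\alpha)_me^\beta$ is zero for $m\ge l$ and equals $\epsilon(\alpha,\beta)e^{\alpha+\beta}$ for $m=l-1$. Applying $\Res_{x_0}x_0^m$ to the Jacobi identity, we get
\begin{multline*}
(x-y)^mY(e^\alpha,x)Y(e^\beta,y)-(-y+x)^mY(e^\beta,y)Y(e^\alpha,x)\\
=\begin{cases}0&\text{if }m=l,\\ \epsilon(\alpha,\beta)\,y^{-1}\delta(x/y)\,Y(e^{\alpha+\beta},y)&\text{if }m=l-1.\end{cases}
\end{multline*}
The first case says that $N(D)$ does not depend on the order of the two terms. Hence the exponents of both $x$ and $y$ in $N(D)w$ are bounded below. In the second case the left side is therefore
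\[
\epsilon(\alpha,\beta)\big((x-y)^{-1}-(-y+x)^{-1}\big)N(D)=\epsilon(\alpha,\beta)\,y^{-1}\delta(x/y)\,N(D).
\]
Taking $\Res_x$ gives $N(D)|_{x=y}=Y(e^{\alpha+\beta},y)$.

For general $k$ and $1\le i<k$, we have
\[
N(D)w=Q^{-1}\cdot Y(e^{\alpha_1},x_1)\cdots N\big(\alpha_i[x_i]+\alpha_{i+1}[x_{i+1}]\big)\cdots Y(e^{\alpha_k},x_k)w,
\]
where $Q$ is the product of the scalar factors in \eqref{eq:N} for all pairs other than $(i,i+1)$. Both factors on the right are iterated Laurent series of type $((x_1))\cdots((x_i,x_{i+1}))\cdots((x_k))$, with the two middle variables taken jointly. Both are unchanged when the $i$th and $(i+1)$st terms of $D$ are exchanged. We may also put $x_i=x_{i+1}$ in both, and by the case $k=2$ this merges the two terms. Thus $N(D)w$ is independent of the order of the terms and is compatible with equating variables. The exponents of the last variable are bounded below, so by symmetry the same holds for every variable. Finally, terms with $\alpha_j=0$ may be deleted, since $Y(\1,x)=1$.
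\end{proof}

If $D=\sum_i\alpha_i[x_i]$ and $D'=\sum_j\beta_j[y_j]$ have no variable in common, then \eqref{eq:N} gives
\begin{equation}\label{eq:prod}
N(D)N(D')=\epsilon(|D|,|D'|)\prod_{i,j}(x_i-y_j)^{\la\alpha_i,\beta_j\ra}\cdot N(D+D').
\end{equation}
On $V_{C,\BF}$, formulas \eqref{eq:R} and \eqref{eq:Y} give
\begin{equation}\label{eq:NFock}
N(D)\,ue^\lambda=\epsilon(|D|,\lambda)\,\chi_\lambda(D)\Big(\prod_iS_{\alpha_i}(x_i)\Big)\Big(\prod_iR_{\alpha_i}(x_i)\,u\Big)e^{\lambda+|D|}.
\end{equation}

Let $\A$ be the free associative $\BF$-algebra on the symbols $(e^\alpha)_m$, for $\alpha\in L$ and $m\in\BZ$, graded by $\deg(e^\alpha)_m=\frac12\la\alpha,\alpha\ra-m-1$. It acts on every $V$-module. By \eqref{eq:N}, the space $\A w$ is spanned by the coefficients of all the series $N(D)w$. Consequently,
\begin{equation}\label{eq:cyclic}
\A e^\lambda=V_{C,\BF}\qquad\text{for every }\lambda\in C.
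\end{equation}
Indeed, \eqref{eq:NFock} with $u=1$ produces every monomial in the $s_{\alpha,m}$, and one further term, from which we take $s_{\alpha,0}=1$, lets us prescribe $|D|$. In particular, the $e^\alpha$ generate $V$. By the iterate formula, $\A$-submodules of $V$-modules are therefore $V$-submodules, and $\A$-linear maps between $V$-modules are $V$-module homomorphisms.

\section{The irreducible $\BN$-graded modules for $V_{L,\BF}$}\label{sec:3}

We first grade the degree-zero subspace of a module by $L^*$, and then recover an irreducible module from any one of its weights.

\subsection{The weights of the degree-zero subspace}

Let $W$ be an $\BN$-graded $V$-module, and let $\pi:W\to W_{(0)}$ be the projection. Suppose that $|D|=\sigma$. By \eqref{eq:N}, the coefficient in $N(D)$ of a monomial of total degree $j$ is an operator of degree $j+\frac12\la\sigma,\sigma\ra$. So for $w\in W_{(0)}$, every monomial in $N(D)w$ has total degree at least $-\frac12\la\sigma,\sigma\ra$, and the part of exactly this degree is
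\[
T(D)w:=\pi N(D)w.
\]
It is homogeneous, and its exponents are bounded below by Lemma \ref{lem:N}. Hence it is a Laurent polynomial with coefficients in $W_{(0)}$. For $\lambda\in L^*$, define the space of \emph{weight} $\lambda$ by
\[
W_{(0)}^\lambda=\{w\in W_{(0)}\mid T(D)w=\chi_\lambda(D)w\text{ for all neutral }D\}.
\]

\begin{proposition}\label{prop:top}
We have $W_{(0)}=\bigoplus_{\lambda\in L^*}W_{(0)}^\lambda$, and the components of any $w\in W_{(0)}$ lie in $\A w$. For every divisor $D'$, the coefficients of $T(D')$ map $W_{(0)}^\lambda$ into $W_{(0)}^{\lambda+|D'|}$.
\end{proposition}

\begin{proof}
Let $D=\sum_i\alpha_i[x_i]$ be neutral, and let $D'=\sum_j\beta_j[y_j]$ be a divisor in other variables. Put $\sigma=|D'|$ and $h=\frac12\la\sigma,\sigma\ra$. Using \eqref{eq:prod} in both orders, we obtain for $w\in W_{(0)}$
\begin{align*}
T(D+D')w&=\prod_{i,j}(1-x_i/y_j)^{-\la\alpha_i,\beta_j\ra}\cdot\pi N(D')N(D)w\\
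&=\chi_\sigma(D)^{-1}\prod_{i,j}(1-y_j/x_i)^{-\la\alpha_i,\beta_j\ra}\cdot\pi N(D)N(D')w.
\end{align*}
In the first expression, every monomial has total degree at least $0$ in the $x_i$, and the part of degree $0$ is $T(D')T(D)w$. In the second, every monomial has total degree at least $-h$ in the $y_j$, and the part of degree $-h$ is $\chi_\sigma(D)^{-1}T(D)T(D')w$. But $T(D+D')w$ is homogeneous of total degree $-h$, so each of its monomials attains both bounds. Therefore
\begin{equation}\label{eq:key}
T(D+D')=T(D')T(D)=\chi_\sigma(D)^{-1}T(D)T(D').
\end{equation}
This proves the last assertion. By Lemma \ref{lem:N}, \eqref{eq:key} remains true when $D$ and $D'$ share variables.

By homogeneity, we may write $T(\alpha[x]-\alpha[y])=\sum_{m\in\BZ}P_{\alpha,m}(x/y)^m$, where the sum is finite on each vector. The operators $P_{\alpha,m}$ commute with one another by \eqref{eq:key}, and setting $x=y$ gives $\sum_mP_{\alpha,m}=1$. Taking $D=\alpha[x]-\alpha[y]$ and $D'=\alpha[y]-\alpha[z]$ in \eqref{eq:key}, we get
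\[
\sum_{l,m}P_{\alpha,l}P_{\alpha,m}(x/y)^l(y/z)^m=\sum_mP_{\alpha,m}(x/z)^m.
\]
Thus $P_{\alpha,l}P_{\alpha,m}=\delta_{l,m}P_{\alpha,m}$.

Let $\gamma_1,\dots,\gamma_n$ be a basis of $L$. The map $\lambda\mapsto(\la\gamma_i,\lambda\ra)_i$ is a bijection from $L^*$ to $\BZ^n$. Hence the operators $P_\lambda=\prod_iP_{\gamma_i,\la\gamma_i,\lambda\ra}$ are orthogonal idempotents with sum $1$, and $P_\lambda w\in\A w$. A vector $w$ lies in the image of $P_\lambda$ if and only if $T(D)w=\chi_\lambda(D)w$ for the divisors $D=\gamma_i[x]-\gamma_i[y]$. Every neutral divisor is a sum of divisors of this form, so by \eqref{eq:key} the image is $W_{(0)}^\lambda$.
\end{proof}

\subsection{The classification}

For $D=\sum_j\alpha_j[x_j]$ and $u\in M$, let $\varphi_D(u)$ be obtained from $\prod_jR_{\alpha_j}(x_j)\,u$ by setting all $s_{\alpha,m}$ with $m>0$ equal to zero. By \eqref{eq:R}, $\varphi_D:M\to\BF[x_1^{-1},\dots,x_k^{-1}]$ is the algebra homomorphism with
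\begin{equation}\label{eq:phi}
\varphi_D\big(S_\gamma(y)\big)=\prod_j(1-y/x_j)^{\la\alpha_j,\gamma\ra}.
\end{equation}
Its kernel is a proper graded ideal of $M$. Set
\[
K=\bigcap_D\ker\varphi_D,\qquad J_C=\bigoplus_{\mu\in C}Ke^\mu,\qquad W_C=V_{C,\BF}/J_C.
\]
For $\lambda\in C$, let $f_\lambda:V_{C,\BF}\to\BF$ take the coefficient of $e^\lambda$ in the monomial basis.

\begin{lemma}\label{lem:J}
For every $\lambda\in C$, we have $J_C=\{v\in V_{C,\BF}\mid f_\lambda(\A v)=0\}$. In particular, $J_C$ is a graded submodule, and $W_C$ is a nonzero $\BN$-graded $V$-module.
\end{lemma}

\begin{proof}
Let $v=\sum_\mu u_\mu e^\mu$. By \eqref{eq:NFock}, $f_\lambda(N(D)v)=\pm\chi_\mu(D)\varphi_D(u_\mu)$, where $\mu=\lambda-|D|$. So $f_\lambda(\A v)=0$ if and only if $\varphi_D(u_\mu)=0$ whenever $|D|=\lambda-\mu$. The condition on $|D|$ can be dropped: for any $\alpha\in L$ and a new variable $x$, we recover $\varphi_D$ from $\varphi_{D+\alpha[x]}$ by setting $x^{-1}=0$.
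\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{th:class}
Every irreducible $\BN$-graded $V_{L,\BF}$-module is isomorphic to $W_C$ for some $C\in L^*/L$. The modules $W_C$ are pairwise nonisomorphic, and they have no nonzero proper submodules, graded or not.
\end{theorem}

\begin{proof}
Let $W$ be an irreducible $\BN$-graded module. By Proposition \ref{prop:top}, there is a nonzero $w\in W_{(0)}^\lambda$ for some $\lambda\in L^*$. Put $C=\lambda+L$. Choose a linear form $f$ on $W$ with $f(w)=1$ that vanishes on $W_{(l)}$ for $l>0$ and on $W_{(0)}^\mu$ for $\mu\ne\lambda$. Proposition \ref{prop:top} and \eqref{eq:NFock} give
\[
f(N(D)w)=\delta_{|D|,0}\,\chi_\lambda(D)=f_\lambda(N(D)e^\lambda)
\]
for every $D$. By \eqref{eq:N}, $f(bw)=f_\lambda(be^\lambda)$ for all $b\in\A$. The graded submodule $\{v\in W\mid f(\A v)=0\}$ does not contain $w$, so it is zero. Hence, by Lemma \ref{lem:J},
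\[
bw=0\iff f(\A bw)=0\iff f_\lambda(\A be^\lambda)=0\iff be^\lambda\in J_C.
\]
Since $W=\A w$ and $V_{C,\BF}=\A e^\lambda$, the map $bw\mapsto be^\lambda+J_C$ is an isomorphism $W\to W_C$.

Now let $C$ be any coset. The space $(W_C)_{(0)}$ has as a basis the images of the $e^\lambda$ with $\lambda\in C$ of minimal norm, and $e^\lambda$ has weight $\lambda$ by \eqref{eq:NFock}. Fix one such $\lambda$. Let $0\ne v\in W_C$, and let $v'\in(W_C)_{(l)}$ be its nonzero component of highest degree. By Lemma \ref{lem:J}, some monomial $b\in\A$ satisfies $f_\lambda(bv')\ne0$. Then $\deg b=-l$, so $bv=bv'\in(W_C)_{(0)}$. The component of weight $\lambda$ of this vector is a nonzero multiple of $e^\lambda$. By Proposition \ref{prop:top} and \eqref{eq:cyclic}, $\A v=W_C$.

The same argument shows that $(W_C)_{(0)}$ is the common kernel of the monomials of negative degree. So any isomorphism $W_C\to W_{C'}$ matches the degree-zero subspaces. It commutes with each $N(D)$, hence with each $T(D)$, and therefore preserves weights. As the weights lie in $C$ and $C'$ respectively, $C=C'$.
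\end{proof}

\section{The simple quotient and lattices of type ADE}\label{sec:4}

It remains to compute $K$, to find the modules that descend to the simple quotient, and to specialize to root lattices.

\subsection{The simple quotient of $V_{L,\BF}$ and its modules}

The symmetric bilinear form on $V$ used in \cite{DG,MZ} is determined by $(e^\alpha,e^\beta)=\delta_{\alpha+\beta,0}$ and $(s_{\alpha,m}u,v)=(u,r_{\alpha,m}v)$. For $D=\sum_j\alpha_j[x_j]$ and $u\in M$, these rules give
\[
\Big(\prod_jS_{\alpha_j}(x_j^{-1})\,e^\alpha,\ ue^\beta\Big)=\delta_{\alpha+\beta,0}\,\varphi_D(u).
\]
Thus $\Rad(\cdot,\cdot)=J_L$. In the same way, $J_{\beta+L}$ is the radical of the form carried to $V_{\beta+L,\BF}$ by $ue^\alpha\mapsto ue^{\beta+\alpha}$, so the $W_C$ are the quotient modules considered in \cite{MZ}.

By the elementary divisor theorem, there are a basis $\gamma_1,\dots,\gamma_n$ of $L$ and $d_1,\dots,d_n\in\BZ_+$ such that the $\gamma_i/d_i$ form a basis of $L^*$. Write $d_i=a_iq_i$, where $q_i$ is a power of $p$ (possibly $1$) and $p\nmid a_i$. The map $\lambda\mapsto(\la\gamma_i,\lambda\ra)_i$ induces an isomorphism
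\begin{equation}\label{eq:disc}
L^*/L\cong\bigoplus_i\BZ/d_i\BZ.
\end{equation}

\begin{proposition}[cf. \cite{GL,MZ}]\label{prop:K}
The ideal $K$ of $M$ is generated by the $s_{\gamma_i,m}$ with $1\le i\le n$ and $q_i\nmid m$. In particular, $K=0$ if and only if $p\nmid\det G_L$.
\end{proposition}

\begin{proof}
Since $\la L,\gamma_i\ra\subset q_i\BZ$, formula \eqref{eq:phi} shows that $\varphi_D(S_{\gamma_i}(y))$ is a series in $y^{q_i}$. So the listed elements lie in $K$. We must show that $K$ contains no nonzero polynomial in the remaining generators $s_{\gamma_i,q_im}$. It suffices to find, for each $k$, a divisor $D$ for which the $\varphi_D(s_{\gamma_i,q_im})$ with $1\le i\le n$ and $1\le m\le k$ are algebraically independent.

Let $\gamma_1',\dots,\gamma_n'$ be the basis of $L$ dual to the $\gamma_i/d_i$, and take $D=\sum_{i=1}^n\sum_{j=1}^k\gamma_i'[x_{ij}]$. Then
\[
\varphi_D\big(S_{\gamma_i}(y)\big)=\prod_{j=1}^k\big(1-x_{ij}^{-q_i}y^{q_i}\big)^{a_i}=\Big(1+\sum_{m=1}^kc_{i,m}y^{q_im}\Big)^{a_i},
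\]
where $c_{i,m}$ is the $m$th elementary symmetric polynomial in $-x_{i1}^{-q_i},\dots,-x_{ik}^{-q_i}$. The $c_{i,m}$ are algebraically independent, and $\varphi_D(s_{\gamma_i,q_im})$ equals $a_ic_{i,m}$ plus a polynomial in $c_{i,1},\dots,c_{i,m-1}$. Since $a_i\ne0$ in $\BF$, the claim follows. For the last assertion, note that $\det G_L=d_1\cdots d_n$.
\end{proof}

\begin{theorem}\label{th:quot}
The radical $J_L$ is the unique maximal graded ideal of $V$, and $V/J_L$ is a simple vertex algebra. Up to isomorphism, its irreducible $\BN$-graded modules are the $W_C$ for which the order of $C$ in $L^*/L$ is prime to $p$.
\end{theorem}

\begin{proof}
By \eqref{eq:disc}, the order of $C$ is prime to $p$ if and only if $q_i\mid\la\gamma_i,\lambda\ra$ for all $i$ and all $\lambda\in C$. We show that this holds if and only if $Y(v,x)W_C=0$ for all $v\in J_L$.

Assume the divisibility. By Proposition \ref{prop:K}, $J_L$ is spanned by the coefficients of $z_1^{m_1}\cdots z_k^{m_k}$ in the series $\prod_jS_{\alpha_j}(z_j)\,e^{\alpha_1+\dots+\alpha_k}$, where $\alpha_1=\gamma_i$ and $q_i\nmid m_1$ for some $i$. The variable $z_1$ enters the right side of \eqref{eq:Ygen} through
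\[
(x+z_1)^{\la\gamma_i,\lambda\ra},\qquad R_{\gamma_i}(x+z_1),\qquad S_{\gamma_i}(x+z_1).
\]
Each of these involves only integral powers of $(x+z_1)^{q_i}=x^{q_i}+z_1^{q_i}$: the first by assumption, the second by \eqref{eq:R}, and the third modulo $K$ by Proposition \ref{prop:K}. So the coefficient of $z_1^{m_1}$ vanishes in $W_C$.

Conversely, suppose that $J_L$ annihilates $W_C$. Taking $k=2$, $\alpha_1=-\alpha_2=\gamma_i$, $z_1=z$ and $z_2=0$ in \eqref{eq:Ygen} gives
\[
f_\lambda\big(Y(S_{\gamma_i}(z)\1,x)e^\lambda\big)=(1+z/x)^{\la\gamma_i,\lambda\ra}\qquad(\lambda\in C).
\]
The left side is a series in $z^{q_i}$. If $\la\gamma_i,\lambda\ra=cp^t$ with $p\nmid c$, then the right side contains the nonzero term $c(z/x)^{p^t}$. Hence $q_i\mid\la\gamma_i,\lambda\ra$.

In particular, the annihilator of $W_L=V/J_L$ contains $J_L$. It equals $J_L$ because $v=v_{-1}\1$ for $v\in V$. The annihilator of a module is an ideal by the iterate formula, so $J_L$ is an ideal. Any proper graded ideal meets $V_{(0)}=\BF\1$ trivially, so it lies in $\ker f_0$, and hence in $J_L$ by Lemma \ref{lem:J}. The simplicity of $V/J_L$ and the list of its modules now follow from Theorem \ref{th:class}.
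\end{proof}

\subsection{Root lattices and affine vertex algebras}

From now on, let $p>2$ and let $L$ be a root lattice of type ADE, with root system $\Delta$ and simple roots $\alpha_1,\dots,\alpha_n$. The associated Lie algebra is $\fg=\fh\oplus\bigoplus_{\alpha\in\Delta}\BF E_\alpha$, where $\fh=L\otimes\BF$ and
\[
[h,E_\alpha]=\la h,\alpha\ra E_\alpha,\qquad[E_\alpha,E_{-\alpha}]=\epsilon(\alpha,-\alpha)\alpha,\qquad[E_\alpha,E_\beta]=\epsilon(\alpha,\beta)E_{\alpha+\beta}
\]
for $h\in\fh$ and $\alpha+\beta\in\Delta$. The form on $\fh$ extends to $\fg$ by $\la E_\alpha,E_{-\alpha}\ra=\epsilon(\alpha,-\alpha)$. The remaining brackets and pairings are zero. The assignments $\gamma\mapsto s_{\gamma,1}\1$ and $E_\alpha\mapsto e^\alpha$ identify $\fg$ with $V_{(1)}$, and
\begin{equation}\label{eq:FK}
u_0v=[u,v],\qquad u_1v=\la u,v\ra\1,\qquad u_mv=0\quad(m\ge2)
\end{equation}
for $u,v\in\fg$. These are the Frenkel--Kac relations (see \cite[\S5.6]{K}). They are identities in the integral form, so they hold over $\BF$.

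Let $\fs=\fg/(J_L)_{(1)}$ be the degree-one subspace of $V/J_L$. By \eqref{eq:FK}, it inherits the bracket and the form. Let $\hat\fs=\fs[t,t^{-1}]\oplus\BF\mathbf{k}$ be its affinization. The module $V_{\hat\fs}(1,0)$ is induced from the line on which $\fs[t]$ acts as $0$ and $\mathbf{k}$ as $1$. It is an $\BN$-graded vertex algebra generated by $\fs$, and $L_{\hat\fs}(1,0)$ denotes its quotient by its unique maximal graded ideal (see \cite{JLM}).

\begin{lemma}\label{lem:affine}
The vertex algebras $V/J_L$ and $L_{\hat\fs}(1,0)$ are isomorphic.
\end{lemma}

\begin{proof}
By \eqref{eq:FK} and the commutator formula, $u\otimes t^m\mapsto u_m$ makes $V/J_L$ an $\hat\fs$-module of level one in which $\fs[t]$ kills $\1$. So there is a graded $\hat\fs$-module map $\psi:V_{\hat\fs}(1,0)\to V/J_L$ with $\psi(\1)=\1$. It intertwines the vertex operators of the generators, so it is a vertex algebra homomorphism. Every element of $L$ is a sum of roots, and $e^{\alpha+\beta}=\pm(e^\alpha)_{-\la\alpha,\beta\ra-1}e^\beta$. Hence the image contains every $e^\alpha$, and $\psi$ is onto by \eqref{eq:cyclic}. Since $V/J_L$ is simple, $\ker\psi$ is the maximal graded ideal.
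\end{proof}

We arrive at the theorems of Mu and Zhao \cite{MZ}. They proved the classification in part (ii) for $r=1$.

\begin{theorem}\label{th:ADE}
Let $L$ be a root lattice of type ADE, and let $p>2$.
\begin{enumerate}
\item[\rm(i)] Suppose that $p\nmid\det G_L$. Then $V_{L,\BF}\cong L_{\hat\fg}(1,0)$, and the $V_{\beta+L,\BF}$ with $\beta+L\in L^*/L$ form a complete list of pairwise nonisomorphic irreducible $\BN$-graded $V_{L,\BF}$-modules.
\item[\rm(ii)] Suppose that $L$ has type $A_n$ and $n+1=ap^r$, with $r\ge1$ and $p\nmid a$. Put $\eta=\sum_{i=1}^ni\alpha_i$, let $\beta^1,\dots,\beta^n$ be the fundamental weights, and put $\beta^0=0$. Then the maximal graded ideal of $V_{L,\BF}$ is
\[
\Rad(\cdot,\cdot)=\sum_{\alpha\in L}\ \sum_{m\in\BZ_+,\ p^r\nmid m}Ms_{\eta,m}e^\alpha\ne0.
\]
The quotient $V_{L,\BF}/\Rad(\cdot,\cdot)$ is simple and isomorphic to $L_{\widehat{\mathfrak{psl}}(n+1,\BF)}(1,0)$. Up to isomorphism it has exactly $a$ irreducible $\BN$-graded modules, namely the $W_{\beta^i+L}$ with $i=0,p^r,\dots,(a-1)p^r$.
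\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Proposition \ref{prop:K}, $K=0$. Thus $W_C=V_{C,\BF}$ and $\fs=\fg$, and we apply Theorem \ref{th:class} and Lemma \ref{lem:affine}.

(ii) The vectors $\eta,\alpha_2,\dots,\alpha_n$ form a basis of $L$, and $\la\eta,\alpha_i\ra=(n+1)\delta_{i,n}$. So $\eta/(n+1),\alpha_2,\dots,\alpha_n$ span a sublattice of $L^*$ in which $L$ has index $n+1=|L^*/L|$. This sublattice is therefore $L^*$, and we may take $\gamma_1=\eta$, $d_1=n+1$ and $d_i=1$ for $i>1$. Proposition \ref{prop:K} now gives the formula for the radical.

Its degree-one part is spanned by $\eta\in\fh$. In $\fg=\mathfrak{sl}(n+1,\BF)$ this element is $\operatorname{diag}(1,\dots,1,-n)$, which is the identity matrix. Hence $\fs=\mathfrak{psl}(n+1,\BF)$, and Lemma \ref{lem:affine} gives the isomorphism.

Finally, $\la\eta,\beta^i\ra=i$. By \eqref{eq:disc}, the vectors $\beta^0,\dots,\beta^n$ represent the $n+1$ cosets, and $\beta^i+L$ has order prime to $p$ exactly when $p^r\mid i$. Theorems \ref{th:class} and \ref{th:quot} complete the proof.
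\end{proof}

\end{document}
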